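\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{emf}[thm]{}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Hy{{\mathbb H}}

\begin{document}
\title[Kontsevich's Theorem in Hyperbolic $3$-manifolds]
{Kontsevich's Theorem for Framed, Legendrian, and Transverse Knots in Hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's theorem identifies the rational Vassiliev invariants of links in $\R^3$ with weight systems. We prove that a closed oriented $3$-manifold satisfies this theorem virtually, that is, up to any given order in all sufficiently deep finite covers, if and only if it is hyperbolic or spherical. The main step is that in a closed hyperbolic manifold a weight system is integrable whenever it is supported on chord diagrams that carry free subgroups of the fundamental group. This also determines the Vassiliev invariants of Legendrian and of transverse knots in such covers, up to the given order.

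For certain toroidal contact manifolds we prove that all such weight systems are integrable for Legendrian knots in a given homotopy class, although for framed knots this fails in order one.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the statements of the results. The terminology is explained in Section~\ref{definitions}.

Tchernov~\cite{T} proved that in many contact $3$-manifolds, including all closed hyperbolic ones, Legendrian and framed knots have the same groups of Vassiliev invariants. This leaves the question of what these groups are. In $\R^3$ the answer is Kontsevich's theorem~\cite{Ko,LM}: every function on chord diagrams that satisfies the four-term relation (a weight system) is the leading part of a Vassiliev invariant. The proof uses the Kontsevich integral. As is stressed in~\cite{T}, this integral was available for very few $3$-manifolds, and none of them is closed and aspherical.

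Chord diagrams and weight systems make sense in every oriented $3$-manifold $M$. We say that {\em Kontsevich's theorem holds in $M$ up to order $n$\/} if every $\Q$-valued weight system of order $\leq n$, on any number of circles, comes from an invariant of framed links in $M$. We say that it holds {\em virtually\/} if for every $n$ there is a finite cover $M_n$ of $M$ such that it holds up to order $n$ in $M_n$ and in all finite covers of $M_n$.

\begin{thm1}\label{first}
Kontsevich's theorem holds virtually in a closed oriented $3$-manifold $M$ if and only if $M$ is hyperbolic or spherical.
\end{thm1}

(See Section~\ref{prooffirst}.)

A connected chord diagram in $M$ is a map of a graph to $M$, and so it carries a subgroup of $\pi_1(M)$. We call a diagram {\em free\/} if the subgroups carried by its connected pieces are free. The hyperbolic case of Theorem~\ref{first} comes from the following result, in which there is no restriction on the order and no passage to a cover.

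\begin{thm1}\label{second}
In a closed, or more generally convex cocompact, oriented hyperbolic $3$-manifold $M$, every weight system supported on free diagrams comes from a Vassiliev invariant of framed links. In particular, Kontsevich's theorem holds in $M$ up to order $n$ in each of the following cases:
\begin{description}
\item[1] every subgroup of $\pi_1(M)$ generated by $n+1$ elements is free;
\item[2] the injectivity radius of $M$ exceeds a constant depending only on $n$;
\item[3] $M=F\times\R$, where $F$ is a closed oriented surface of genus $g\geq2$, and $n\leq 2g-2$.
\end{description}
\end{thm1}

(See Theorem~\ref{hyperbolic} and Corollary~\ref{kfree}. Corollary~\ref{contact} gives the resulting description of the invariants of Legendrian and of transverse knots.)

For knots the method is not limited to hyperbolic manifolds.

\begin{thm1}\label{third}
Let $M$ be a compact oriented irreducible $3$-manifold with infinite fundamental group. Every weight system supported on free diagrams comes from a Vassiliev invariant of
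\begin{description}
\item[1] the framed knots in any homotopy class with infinite cyclic centralizer;
\item[2] the non-contractible wave fronts on $F$, in the sense of Arnold's $J^+$-theory, if $M=ST^*F$ for a compact oriented surface $F$ with $\chi(F)<0$;
\item[3] the Legendrian knots in Tchernov's examples in circle bundles over closed nonorientable surfaces.
\end{description}
In the last case the corresponding statement for framed knots is false.
\end{thm1}

(See Theorem~\ref{general}, \ref{fronts}, and~\ref{example}.)

The closest earlier results are the following. Kontsevich's theorem was extended to the solid torus by Goryunov~\cite{Go}, and to thickened surfaces with nonempty boundary, that is, to handlebodies, by Andersen, Mattes, and Reshetikhin~\cite{AMR}. Lieberum~\cite{Li} treated cylinders over nonorientable surfaces with boundary and over $\R P^2$, found the extra relations that hold in $S^1\times S^2$, and studied the behavior of these invariants under finite coverings. For closed surfaces there is a universal invariant of braids~\cite{GMP}. For general $M$, Vassiliev~\cite{V} described a sequence of obstructions to integrating a weight system, and Kirk and Livingston~\cite{KL} studied order one. Kalfagianni~\cite{Ka} showed that in a large class of irreducible manifolds an invariant of singular knots can be integrated once if it satisfies certain local conditions. This does not say that the result can be chosen to satisfy the local conditions again, which is the difficult point even in $\R^3$. To our knowledge, Theorem~\ref{second} gives the first closed aspherical manifolds in which Kontsevich's theorem holds up to a prescribed order.

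We do not construct an integral on $M$. Instead we lift a link to the infinite covers of $M$ with free fundamental group, which are handlebodies by the tameness theorem. There we apply the invariants of~\cite{AMR}, and then we sum over all closed lifts. There may be infinitely many lifts, but after a correction that does not change the weight system, only finitely many of them contribute.

We make no claim about weight systems on diagrams that are not free. Our results also do not decide the conjecture, recalled in~\cite{T}, that Vassiliev invariants distinguish knots.

\section{Conventions and definitions}\label{definitions}
All $3$-manifolds, including covering spaces, are connected and oriented, and links lie in their interiors. All invariants are $\Q$-valued.

A {\em curve\/} in $M$ is an immersion of $m\geq1$ numbered oriented circles. A {\em link\/} is an embedded curve. A {\em singular link\/} is a curve whose only singularities are finitely many double points, at each of which the two tangent vectors are independent. Curves are framed unless we say otherwise. Legendrian curves of a cooriented contact structure, and transverse curves of a parallelized one, carry their natural framings~\cite{T}.

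For a singular link $L$ with $n$ double points, let $[L]$ be the alternating sum of the isotopy classes of its $2^n$ resolutions. For a link invariant $v$ we write $v(L)=v([L])$. The invariant has {\em order $\leq n$\/} if it vanishes on the singular links with $n+1$ double points.

\begin{emf}{\em Chord diagrams in $M$.\/}
A {\em shape\/} of order $n$ is a graph $\Gamma$ obtained from $m$ numbered oriented circles by identifying $n$ disjoint pairs of points. A {\em diagram\/} in $M$ is a shape together with a homotopy class of maps $f:\Gamma\to M$. Diagrams are considered up to orientation preserving reparametrization of the circles. A singular link $L$ with $n$ double points defines a diagram $d(L)$ of order $n$.

The {\em group\/} of a connected diagram is the subgroup $f_*\pi_1(\Gamma)$ of $\pi_1(M)$, defined up to conjugacy. Since $\chi(\Gamma)=-n$, it is generated by $n+1$ elements. A diagram is {\em free\/} if the groups of all its connected components are free. (The trivial group is free.)
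\end{emf}

\begin{emf}\label{weights}{\em Weight systems.\/}
Let $\Gamma_0$ be obtained from the circles by identifying $n-2$ pairs of points and one triple $a_1,a_2,a_3$, and let $f_0:\Gamma_0\to M$ be a map. For distinct two-element subsets $P,Q\subset\{1,2,3\}$, replace the triple by two pairs: the points slightly before $a_i$, $i\in P$, and the points slightly after $a_i$, $i\in Q$. The resulting shape collapses to $\Gamma_0$ by a homotopy equivalence, and so $f_0$ defines a diagram $D(P,Q)$. The {\em four-term relation\/} is
\[
D(12,13)+D(12,23)=D(13,12)+D(23,12).
\]
The four diagrams have the same partition of the circles into connected components, and corresponding components have the same orders and the same groups.

A {\em weight system\/} of order $n$ is a function $w$ on the diagrams of order $n$ (on $m$ circles) that respects all four-term relations. Its support may be infinite. We call $w$ {\em free\/} if it vanishes on all diagrams that are not free. A link invariant $v$ {\em integrates\/} $w$ if
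\begin{equation}\label{integrates}
v(L)=w(d(L))\quad\text{for every singular link $L$ with $n$ double points.}
\end{equation}
Such $v$ has order $\leq n$, since a crossing change does not alter $d(L)$.
\end{emf}

\begin{emf}\label{symbol}{\em The symbol.\/}
Let $\mathcal F$ be a connected component of the space of framed curves. Let $V_n^{\mathcal F}$ be the space of invariants of order $\leq n$ of links in $\mathcal F$, and let $W_n^{\mathcal F}$ be the space of weight systems on the diagrams of order $n$ whose circles lie in the homotopy classes given by $\mathcal F$.

Every such diagram is realized by a singular link in $\mathcal F$, which is unique up to isotopy and crossing changes. For unframed links see~\cite[Section~3]{Li}. In the framed case one adds that $\mathcal F$ determines the framings modulo $2$, and that a crossing change at a kink alters a framing by $2$~\cite[Section~5.1]{T}. The four-term relation is local, and therefore~\eqref{integrates} defines an injective map
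\[
V_n^{\mathcal F}/V_{n-1}^{\mathcal F}\longrightarrow W_n^{\mathcal F}.
\]
It is an isomorphism if all weight systems of order $n$ are integrable.
\end{emf}

\section{Integration of weight systems}

\subsection*{Links in hyperbolic manifolds}
A complete hyperbolic $3$-manifold is {\em convex cocompact\/} if its convex core is compact. Closed hyperbolic manifolds have this property. A group is {\em $k$-free\/} if each of its subgroups generated by $k$ elements is free.

\begin{thm}\label{hyperbolic}
Let $M$ be a convex cocompact hyperbolic $3$-manifold. Then every free weight system in $M$, of any order and on any number of circles, is integrable.
\end{thm}

The proof is in Section~\ref{proofhyperbolic}. If $\pi_1(M)$ is $(n+1)$-free, then all diagrams of order $\leq n$ are free, and we get the following.

\begin{cor}\label{kfree}
Let $M$ be a convex cocompact hyperbolic $3$-manifold whose fundamental group is $(n+1)$-free. Then Kontsevich's theorem holds in $M$ up to order $n$. Thus $V_k^{\mathcal F}/V_{k-1}^{\mathcal F}\cong W_k^{\mathcal F}$ for all $\mathcal F$ and all $k\leq n$.
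\end{cor}

\begin{emf}\label{manifolds}{\em Manifolds with $k$-free fundamental group.\/}
Kapovich and Weidmann~\cite{KW} proved that a $k$-generated group of isometries of a $\delta$-hyperbolic space, $\delta>0$, either is free or has a nontrivial element of translation length at most $\delta C(k)$. Applied to $\Hy^3$, this gives case {\bf 2} of Theorem~\ref{second}.

The group of a closed oriented surface $F$ of genus $g\geq2$ is $(2g-1)$-free, and a Fuchsian structure on $F\times\R$ is convex cocompact. This gives case {\bf 3}.

Belolipetsky and D\'oria~\cite[Theorem~1]{BD} proved that every closed hyperbolic $3$-manifold $M$ has a cofinal tower of finite covers $M_i$ such that $\pi_1(M_i)$ is $k_i$-free, where $k_i\geq\operatorname{vol}(M_i)^c$ and $c=c(M)>0$. Along this tower Kontsevich's theorem holds up to an order that grows at least like a positive power of the degree of the cover.
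\end{emf}

\subsection*{Legendrian and transverse knots}
Consider a contact structure on a closed hyperbolic manifold. By~\cite[Theorems 2 and 4]{T}, restriction identifies the invariants of order $\leq k$ of framed knots with those of Legendrian knots if the structure is cooriented, and with those of transverse knots if it is parallelized. Hence Corollary~\ref{kfree} computes these spaces as well.

\begin{cor}\label{contact}
Let $M$ be a closed hyperbolic $3$-manifold whose fundamental group is $(n+1)$-free. Let $\mathcal X$ be a component of the space of Legendrian immersions $S^1\to M$ for a cooriented contact structure, or of transverse immersions for a parallelized one. Let $\mathcal F\supset\mathcal X$ be the corresponding component of the space of framed curves. Then for every $k\leq n$ the space of invariants of order $\leq k$ of knots in $\mathcal X$, modulo those of order $\leq k-1$, is canonically isomorphic to $W_k^{\mathcal F}$.
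\end{cor}

We now drop the hyperbolicity assumption. Let $\mathcal X$ be a component of the space of framed, of Legendrian, or of transverse immersions $S^1\to M$, with the contact structure cooriented or parallelized as above. Choose $K\in\mathcal X$, and let $g\in\pi_1(M,K(1))$ be its class. A loop in $\mathcal X$ based at $K$ has a {\em trace}, which is the class of the loop described by the point $K(1)$. The traces form a subgroup $T_{\mathcal X}$ of the centralizer $Z(g)$. Rotating the parameter shows that $g\in T_{\mathcal X}$.

\begin{thm}\label{general}
Let $M$ be a compact irreducible $3$-manifold with infinite fundamental group. Assume that either
\begin{description}
\item[a] $\langle g\rangle$ has finite index in $T_{\mathcal X}$, or
\item[b] $M$ has a free circle action, with orbit class $f$, and $\langle g,f\rangle$ has finite index in $Z(g)$.
\end{description}
Then for every free weight system $w$ on one circle there is an invariant $v$ of knots in $\mathcal X$ that satisfies~\eqref{integrates} for the singular knots in $\mathcal X$.
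\end{thm}

The proof is in Section~\ref{proofgeneral}. Condition {\bf a} holds if $g\neq1$ and $Z(g)$ is infinite cyclic. This gives case {\bf 1} of Theorem~\ref{third}. (If $g=1$ and $Z(g)$ is infinite cyclic, then $M$ is a solid torus and Proposition~\ref{handlebody} applies.)

\begin{emf}\label{fronts}{\em Wave fronts.\/}
Let $F$ be a compact oriented surface with $\chi(F)<0$, and let $M=ST^*F$. If $g$ projects to a nontrivial element of $\pi_1(F)$, then $Z(g)$ lies in the preimage of a cyclic subgroup of $\pi_1(F)$, and condition {\bf b} holds. Invariants of Legendrian knots in $ST^*F$ are the $J^+$-type invariants of fronts on $F$. So every free weight system gives a finite order $J^+$-type invariant of non-contractible fronts.
\end{emf}

\section{Examples of weight systems that are not integrable}

\begin{prop}\label{torus}
If $M$ contains an embedded non-separating sphere or torus, then some weight system of order one on two circles is not integrable.
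\end{prop}

\begin{prop}\label{covers}
A closed $3$-manifold that is neither hyperbolic nor spherical has a finite cover that contains an embedded non-separating sphere or torus.
\end{prop}

Both facts are standard in nature; compare~\cite{KL,V} for the first and~\cite{AFW} for the second. We prove them in Section~\ref{prooffirst}.

Tori can also obstruct integration for framed knots. For Legendrian knots the Euler class of the contact structure may remove the obstruction.

\begin{cor}\label{euler}
Let $M$ be as in Theorem~\ref{general}, with a cooriented contact structure of Euler class $e$. Suppose that $Z(g)$ contains $\langle g,z\rangle\cong\Z^2$ with finite index, and that $e$ is nonzero on the torus spanned by $g$ and $z$. Then every free weight system is integrable on each component $\mathcal L$ of the space of Legendrian curves in the class $g$.
\end{cor}

The proof is in Section~\ref{proofgeneral}.

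\begin{emf}\label{example}{\em Tchernov's examples.\/}
In~\cite[Section~4.2]{T}, $M$ is an oriented circle bundle over a nonorientable surface $F$ with $\chi(F)<0$, which we take to be closed. The class $g$ projects to a loop that is nonzero in $H_1(F;\Z/2)$ and has one double point. This point splits it into two orientation reversing loops $a$ and $b$. The Euler class is nonzero on the torus over the loop. Corollary~\ref{euler} applies, with $z$ the class of the fiber.

For framed knots in the class $g$ the conclusion fails. Indeed, $a$ and $b$ do not commute, since otherwise they would be odd powers of one element and $ab$ would be a square. Hence they generate a free group of rank two. It is shown in~\cite{T} that sliding the knot once around the fibers produces exactly two crossing changes, of the same sign, both over the double point. The groups of the two singular knots have two generators and map onto $\langle a,b\rangle$, so they are free of rank two. If the sliding changes the framing, we restore it by crossing changes at kinks, whose diagrams have cyclic groups.

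Let $w$ be the weight system of order one that equals $1$ on the diagrams whose group is free of rank two, and $0$ on the others. An invariant of framed knots integrating $w$ would change by $\pm2$ along the closed path just described, which is impossible. This proves the statements about case {\bf 3} of Theorem~\ref{third}.
\end{emf}

\section{Proofs}

\subsection{Known facts and three Lemmas}

\begin{emf}\label{tame}{\em Covers with free fundamental group.\/}
We use the following consequences of the tameness theorem of Agol and of Calegari and Gabai, the covering theorem of Thurston and Canary, and geometrization. See the survey~\cite{Ca}.
\begin{description}
\item[1] A finitely generated subgroup of the group of a convex cocompact hyperbolic $3$-manifold $M$ is convex cocompact, unless $M$ is closed and the subgroup is a virtual fiber group. In the latter case it is the group of a closed surface, so it is not free.
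\item[2] Let $M$ be convex cocompact hyperbolic, or the interior of a compact irreducible $3$-manifold with infinite fundamental group. Then every cover of $M$ with finitely generated fundamental group is the interior of a compact irreducible $3$-manifold.
\end{description}
A compact oriented irreducible $3$-manifold with nonempty boundary and free fundamental group is a handlebody~\cite[Chapter~5]{He1}. So in {\bf 2} the cover corresponding to a finitely generated free subgroup is an open handlebody, possibly of genus zero.
\end{emf}

\begin{prop}[Andersen, Mattes, and Reshetikhin~\cite{AMR}]\label{handlebody}
Every weight system in a handlebody $N$ is integrable.
\end{prop}

\begin{proof}
We recall the argument, so that it can be compared with our conventions. (See also~\cite{Li}.) Let $Z$ be the Kontsevich integral of framed tangles with parenthesized endpoints~\cite{LM}. It respects composition and tensor product. On a singular tangle with $n$ double points it equals the chord diagram of the tangle plus terms of order greater than $n$.

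Present $N$ as the cube $[0,1]^2\times[0,1]$ in which $D_i\times0$ is glued to $D_i\times1$, for disjoint disks $D_1,\dots,D_k$ placed along a line. After an isotopy, a link $L$ is cut by these disks into a tangle $T$ whose source and target are the same word $y_1\otimes\dots\otimes y_k$. We choose parentheses inside each $y_i$, and use a fixed bracketing of the $k$ factors. Closing up the chord diagrams in $Z(T)$, with their chords inside the cube, gives a series $\widehat Z(L)$ of diagrams in $N$ modulo four-term relations.

Two presentations of isotopic links differ by isotopies of $T$ and by moves that slide a tangle $S$ through one of the disks:
\[
(1\otimes S\otimes1)\circ T'\ \longleftrightarrow\ T'\circ(1\otimes S\otimes1).
\]
A change of parentheses is such a move. The closures of the values of $Z$ on the two sides agree, because the chords of $Z(S)$ slide through the disk as well. So $\widehat Z$ is a link invariant. If $w$ is a weight system of order $n$, then $w$ applied to the part of $\widehat Z$ of order $n$ integrates $w$.
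\end{proof}

The first Lemma applies equally to framed, Legendrian, and transverse links.

\begin{lem}\label{finite}
Let $w$ be a weight system of order $n$. Suppose that for every finite set $\Phi$ of singular links with $n$ double points there is a link invariant $v_\Phi$ with $v_\Phi(L)=w(d(L))$ for all $L\in\Phi$. Then $w$ is integrable.
\end{lem}

\begin{proof}
Suppose that $\sum c_i[L_i]=0$ in the vector space with basis the isotopy classes of links. Applying $v_\Phi$ for $\Phi=\{L_i\}$ gives $\sum c_iw(d(L_i))=0$. Hence $[L]\mapsto w(d(L))$ is a well-defined linear function on the span of the elements $[L]$. Any linear extension of it to the whole space integrates $w$.
\end{proof}

\begin{emf}\label{setup}{\em Full lifts.\/}
Let $M$ be as in~\ref{tame}, let $w$ be a weight system of order $n$ in $M$, and let $H\subset\pi_1(M)$ be a finitely generated free subgroup. Let $p:N\to M$ be the corresponding cover, and let $\Delta$ be its group of deck transformations.

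Call a diagram $D$ in $N$ {\em full\/} if it is connected and its group is all of $\pi_1(N)$. Put
\[
\widetilde w(D)=\begin{cases}w(p\circ D)&\text{if $D$ is full,}\\0&\text{otherwise.}\end{cases}
\]
In a four-term relation in $N$ either all the diagrams are full or none is, and they project to a four-term relation in $M$. So $\widetilde w$ is a weight system. By~\ref{tame} and Proposition~\ref{handlebody} it is integrable.

A {\em lift\/} of a curve $L$ in $M$ is a curve $\widetilde L$ in $N$ with $p\circ\widetilde L=L$, with the induced framing. Thus each circle of $L$ is lifted once, and it has to close up. Lifts of links are links. A homotopy of curves gives a bijection between the lifts of its two ends, and an isotopy of links lifts to isotopies.

If $L$ is a singular link, then a double point of $L$ need not be a double point of $\widetilde L$. We call $\widetilde L$ a {\em full lift\/} if every double point of $L$ lifts to a double point of $\widetilde L$, and $d(\widetilde L)$ is full.
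\end{emf}

\begin{lem}\label{orbit}
A singular link $L$ has a full lift if and only if $d(L)$ is connected and its group is conjugate to $H$. In this case $\Delta$ acts freely and transitively on the set of full lifts.
\end{lem}

\begin{proof}
The lifts of $L$ that keep all the double points are the lifts of the map $f:\Gamma\to M$ of its shape. Let $\Gamma$ be connected, with base point $\gamma$. By the lifting criterion, full lifts correspond to the points $x\in p^{-1}(f(\gamma))$ for which $p_*\pi_1(N,x)=f_*\pi_1(\Gamma,\gamma)$. Such points exist exactly when this subgroup is conjugate to $H$, and any two of them differ by a unique deck transformation.
\end{proof}

\begin{lem}\label{lift}
Let $u$ be an invariant that integrates $\widetilde w$. Let $L$ be a singular link in $M$ with $n$ double points, and let $\widetilde L$ be a lift of $L$. For each resolution $L^\sigma$ of $L$, let $\widetilde L^\sigma$ be its lift close to $\widetilde L$. Then
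\[
\sum_\sigma\operatorname{sign}(\sigma)\,u(\widetilde L^\sigma)=
\begin{cases}w(d(L))&\text{if $\widetilde L$ is a full lift,}\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Suppose that at some double point of $L$ the two branches lift to different sheets. Changing the resolution of this point then changes $\widetilde L^\sigma$ by an isotopy, and the terms cancel in pairs. Otherwise $\widetilde L$ has $n$ double points. Since $p$ preserves orientation, the sum is $u(\widetilde L)=\widetilde w(d(\widetilde L))$.
\end{proof}

\subsection{Proof of Theorem~\ref{hyperbolic}}\label{proofhyperbolic}
In~\ref{correction}--\ref{trivial} we assume that $w$ is supported on connected diagrams whose group is conjugate to a fixed finitely generated free subgroup $H$. We use the notation of~\ref{setup}. The general case is deduced in~\ref{products}.

\begin{emf}\label{correction}{\em Correcting the invariant on the cover.\/}
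For a link $L$ in $N$ and a set $S\subset\{1,\dots,m\}$, let $L_S$ be the corresponding sublink. We say that $S$ {\em splits off\/} if $L_S$ lies in a ball disjoint from the other components of $L$. Let $\mathcal S$ be the family of all nonempty subsets if $H\neq1$, and the family of all nonempty proper subsets if $H=1$. We claim that
\begin{equation}\label{vanish}
\begin{gathered}
\text{$\widetilde w$ is integrated by an invariant $u$ that vanishes}\\
\text{on every link for which some $S\in\mathcal S$ splits off.}
\end{gathered}
\end{equation}

Fix an orientation preserving embedding $j$ of the handlebody $N$ into $\R^3$. Define $E_S(L)$ by deleting $L_S$ from $L$ and inserting a copy of $j(L_S)$ into a small ball disjoint from the remaining components. This operation is well-defined on isotopy classes, and we extend it linearly. Any two orientation preserving embeddings of a ball into $\R^3$ are isotopic. Hence $E_S(L)=L$ if $S$ splits off.

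The operators $E_S$ commute. Indeed, both $E_SE_{S'}(L)$ and $E_{S'}E_S(L)$ consist of the components of $L$ outside $S\cup S'$, together with copies of $j(L_{S\setminus S'})$, $j(L_{S\cap S'})$, and $j(L_{S'\setminus S})$ in three separate balls.

Let $u_0$ be any invariant that integrates $\widetilde w$, and put
\[
u=u_0\circ\prod_{S\in\mathcal S}(1-E_S).
\]
The factors commute, so $u$ vanishes if some $S\in\mathcal S$ splits off.

It remains to show that $u$ integrates $\widetilde w$. Let $E$ be a product of one or more of the operators $E_S$, $S\in\mathcal S$, and let $L$ be a singular link in $N$ with $n$ double points. It suffices to prove that $u_0(E[L])=0$. The sets $S$ that occur in $E$ divide the circles into blocks. The operator $E$ puts each block into a separate ball, except for the block of circles that belong to none of these sets.

If a double point of $L$ joins two different blocks, then its two resolutions have the same image under $E$, and $E[L]=0$. Otherwise $E[L]=[L']$ for a singular link $L'$ with $n$ double points. If there are at least two blocks, then $d(L')$ is disconnected. If there is only one block, then $H\neq1$ and $L'$ lies in a ball. In both cases $d(L')$ is not full, and $u_0(L')=0$. This proves~\eqref{vanish}. From now on $u$ is as in~\eqref{vanish}.
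\end{emf}

\begin{emf}\label{ball}{\em Finding a splitting ball.\/}
Let $\widetilde L$ be a link in $N$ of total length $\ell$. Let $x$ be a point of $\widetilde L$ at which the injectivity radius of $N$ is greater than $\ell+1$. The distance from $x$ is a $1$-Lipschitz function, so its values on $\widetilde L$ form a set of measure at most $\ell$. Choose $r\in(0,\ell+1)$ outside this set. The metric ball $B(x,r)$ is embedded, and its boundary misses $\widetilde L$. Hence the components of $\widetilde L$ that lie in this ball split off, and they include the component through $x$.
\end{emf}

\begin{emf}\label{nontrivial}{\em The case $H\neq1$.\/}
By~\ref{tame}, $H$ is convex cocompact. Let $C\subset\Hy^3$ be the convex hull of its limit set. The group $\Delta$ acts properly discontinuously on $N$ and preserves the nonempty compact set $C/H$, so it is finite.

The nontrivial elements $h\in H$ have axes in $C$, and their translation lengths are bounded below by some $\varepsilon>0$. If $x\in\Hy^3$ is at distance $t$ from $C$, then
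\[
\sinh\bigl(\operatorname{dist}(x,hx)/2\bigr)\geq\cosh(t)\sinh(\varepsilon/2).
\]
Therefore, for each $R$, the set $N_R$ of points of $N$ with injectivity radius at most $R$ is compact.

For a link $L$ in $M$ put
\begin{equation}\label{sum}
v(L)=\frac1{|\Delta|}\sum_{\widetilde L}u(\widetilde L),
\end{equation}
where the sum is over all lifts of $L$. Let $\ell$ be the length of $L$. Every lift has the same length. By~\eqref{vanish} and~\ref{ball}, a lift with $u(\widetilde L)\neq0$ lies entirely in $N_{\ell+1}$. A lift is determined by the images of one point on each circle, and each fiber of $p$ meets the compact set $N_{\ell+1}$ in finitely many points. So~\eqref{sum} has only finitely many nonzero terms. Isotopies lift, and hence $v$ is a link invariant.

Now let $L$ be a singular link with $n$ double points. The lifts of each resolution of $L$ are in bijection with the lifts of $L$. By Lemma~\ref{lift},
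\[
v(L)=\frac{\#\{\text{full lifts of }L\}}{|\Delta|}\;w(d(L)).
\]
By Lemma~\ref{orbit} the fraction is $1$ whenever $d(L)$ is in the support of $w$. Thus $v$ integrates $w$.
\end{emf}

\begin{emf}\label{trivial}{\em The case $H=1$.\/}
Here $N=\Hy^3$ and $\Delta=\pi_1(M)$. Put $v(L)=0$ if some component of $L$ is not contractible. Otherwise choose a lift $\widetilde L_1$ of the first component, and put
\[
v(L)=\sum_{\widetilde L}u(\widetilde L),
\]
where the sum is over the lifts of $L$ whose first component is $\widetilde L_1$. Apply~\ref{ball} to a point $x$ of $\widetilde L_1$. If $u(\widetilde L)\neq0$, then no nonempty proper set of components splits off, so $\widetilde L$ lies in $B(x,\ell+1)$. Hence the sum is finite.

Orientation preserving diffeomorphisms of $\Hy^3$ preserve the isotopy classes of links. So the sum does not depend on the choice of $\widetilde L_1$, and $v$ is a link invariant. A connected singular link with trivial group has exactly one full lift with a given first component, and other singular links have none. By Lemma~\ref{lift}, $v$ integrates $w$.
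\end{emf}

\begin{emf}\label{products}{\em Arbitrary free weight systems.\/}
The {\em type\/} of a diagram consists of the partition $S_1,\dots,S_r$ of its circles into connected components, the orders $n_i$ of these components, and the conjugacy classes $H_i$ of their groups. By~\ref{weights} the four-term relation preserves the type, and it involves only one connected component. Hence the space of diagrams of a given type modulo four-term relations is a tensor product $A_1\otimes\dots\otimes A_r$. Here $A_i$ is the corresponding space of connected diagrams of order $n_i$ on the circles in $S_i$ with group $H_i$.

Suppose that all $H_i$ are free, and let $w_i\in A_i^*$. Extend each $w_i$ by zero to the other diagrams of order $n_i$ on these circles. We have shown that $w_i$ is integrated by some invariant $v_i$. Put
\[
v(L)=v_1(L_{S_1})\cdots v_r(L_{S_r}).
\]
Let $L$ have $n=\sum n_i$ double points. If one of them joins two different blocks $S_i$, then $v(L)=0$. Otherwise the product formula remains valid for the singular link $L$. Since $v_i$ has order $\leq n_i$, the product vanishes unless each $L_{S_i}$ has exactly $n_i$ double points, and then it equals $\prod w_i(d(L_{S_i}))$. So $v$ integrates the weight system that equals $w_1\otimes\dots\otimes w_r$ on the given type and vanishes on all other types.

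Finally, let $w$ be any free weight system of order $n$. A finite set of diagrams involves finitely many types. On a finite-dimensional subspace of $A_1\otimes\dots\otimes A_r$, every linear function agrees with a finite sum of functions $w_1\otimes\dots\otimes w_r$. So on every finite set of diagrams $w$ agrees with an integrable weight system, and Lemma~\ref{finite} shows that $w$ is integrable.\qed
\end{emf}

\subsection{Proofs of Theorem~\ref{general} and Corollary~\ref{euler}}\label{proofgeneral}

\begin{emf}{\em Case {\bf a} of Theorem~\ref{general}.\/}
Let $w$ be a free weight system of order $n$. Choose one representative $H$ of each conjugacy class of finitely generated free subgroups of $\pi_1(M)$. For each $H$ let $p$, $N$, $\Delta$, and $\widetilde w$ be as in~\ref{setup}, and let $u$ be an invariant of framed knots in $N$ that integrates $\widetilde w$.

Let $\widetilde{\mathcal X}$ be the space of all lifts to $N$ of curves in $\mathcal X$. It is a covering space of $\mathcal X$, possibly disconnected or empty. Its fiber over $K$ is the set of points of $p^{-1}(K(1))$ fixed by the monodromy of $g$, and a loop in $\mathcal X$ acts on this fiber through its trace. By {\bf a}, all orbits of this action are finite. Hence every component $\mathcal Y$ of $\widetilde{\mathcal X}$ is a finite cover of $\mathcal X$.

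The group $\Delta$ acts on $\widetilde{\mathcal X}$, freely on each fiber. So the stabilizer $\Delta_{\mathcal Y}$ of $\mathcal Y$ is finite. For a knot $L\in\mathcal X$ put
\[
v_{H,\mathcal Y}(L)=\frac1{|\Delta_{\mathcal Y}|}\sum_{\widetilde L\in\mathcal Y,\ p\circ\widetilde L=L}u(\widetilde L).
\]
An isotopy in $\mathcal X$ lifts to isotopies of framed knots in $\mathcal Y$, so $v_{H,\mathcal Y}$ is an invariant of knots in $\mathcal X$.

Let $L\in\mathcal X$ be a singular knot with $n$ double points. By Lemma~\ref{orbit}, the number of its full lifts in $\mathcal Y$ is $0$ or $|\Delta_{\mathcal Y}|$. Lemma~\ref{lift} gives
\[
v_{H,\mathcal Y}(L)=\begin{cases}w(d(L))&\text{if $L$ has a full lift in $\mathcal Y$,}\\0&\text{otherwise.}\end{cases}
\]
For each $H$ choose one component $\mathcal Y$ in each $\Delta$-orbit of components. If $d(L)$ is free, then by Lemma~\ref{orbit} there is exactly one chosen pair $(H,\mathcal Y)$ such that $L$ has a full lift in $\mathcal Y$. If $d(L)$ is not free, then there is no such pair, and $w(d(L))=0$.

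Given a finite set $\Phi$ of singular knots, let $v_\Phi$ be the sum of the invariants $v_{H,\mathcal Y}$ over the finitely many pairs that arise from $\Phi$. Then $v_\Phi(L)=w(d(L))$ for all $L\in\Phi$, and Lemma~\ref{finite} applies.
\end{emf}

\begin{emf}{\em Case {\bf b} of Theorem~\ref{general}.\/}
The circle action lifts to a flow on $N$ that commutes with $\Delta$. Its time-one map $\varphi$ is a central element of $\Delta$, and it acts on the fibers of $p$ as the monodromy of $f$. Since $\varphi$ is isotopic to the identity, $u(\varphi\widetilde L)=u(\widetilde L)$ for every framed knot $\widetilde L$.

Replace $\widetilde{\mathcal X}$ by $\widetilde{\mathcal X}/\langle\varphi\rangle$, and $\Delta$ by $\Delta/\langle\varphi\rangle$. The new group acts freely on the fibers of the new covering, and transitively on the classes of full lifts of a singular knot. The subgroup $\langle g,f\rangle$ of $Z(g)$ acts trivially on the new fiber over $K$. By {\bf b}, the orbits of $Z(g)$ on this fiber are finite, and hence so are those of $T_{\mathcal X}$. The rest of the proof is as in case {\bf a}.\qed
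\end{emf}

\begin{emf}{\em Proof of Corollary~\ref{euler}.\/}
A loop in $\mathcal L$ sweeps out a map of a torus to $M$. The velocity vectors of the Legendrian curves give a nowhere zero section of the contact bundle along this map, so $e$ vanishes on it. The manifold $M$ is aspherical. So if the trace of the loop is $g^iz^k$, then the homology class of the torus is $\pm k$ times the class of the torus spanned by $g$ and $z$. It follows that $k=0$. Thus $T_{\mathcal L}\cap\langle g,z\rangle=\langle g\rangle$. This subgroup has finite index in $T_{\mathcal L}$, and case {\bf a} of Theorem~\ref{general} applies.\qed
\end{emf}

\subsection{Proofs of Propositions~\ref{torus} and~\ref{covers} and of Theorem~\ref{first}}\label{prooffirst}

\begin{emf}{\em Proof of Proposition~\ref{torus}.\/}
Adding a small handle turns a non-separating sphere into a non-separating torus. So let $\Sigma\cong S^1\times S^1$ be such a torus, and let $\gamma$ be a framed knot that meets it transversally in one point. Let $w$ be the weight system of order one on two circles that equals $1$ on connected diagrams and $0$ on the others. Frame the circles $t\times S^1$ by the normal to $\Sigma$. The curves $(t\times S^1)\cup\gamma$, $t\in S^1$, form a closed path with exactly one crossing change, which is between the two components. An invariant integrating $w$ would change by $\pm1$ along this path, which is impossible.\qed
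\end{emf}

\begin{emf}{\em Proof of Proposition~\ref{covers}.\/}
By geometrization (see~\cite{AFW}), the manifold $M$ is an aspherical Seifert manifold, or it contains a surface $\Sigma$ that is an essential sphere or an incompressible torus. In the first case $M$ is finitely covered by a circle bundle over a closed oriented surface of positive genus. We take the torus over a non-separating simple closed curve.

In the second case we may assume that $\Sigma$ separates $M$ into $M_1$ and $M_2$. The group $\pi_1(\Sigma)$ is a proper subgroup of each $\pi_1(M_i)$. For a sphere this follows from the Poincar\'e conjecture, and for a torus it follows from the fact that $H_1(\Sigma;\Q)\to H_1(M_i;\Q)$ has a kernel. Moreover, $\pi_1(\Sigma)$ is separable in $\pi_1(M)$. For a sphere this is residual finiteness~\cite{He2}, and for a torus it is the separability of abelian subgroups in the groups of Haken manifolds~\cite{Ha}.

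Hence $\pi_1(M)$ has a finite quotient in which the image of $\pi_1(\Sigma)$ is a proper subgroup of the image of each $\pi_1(M_i)$. In the corresponding regular cover, each component of the preimage of $M_i$ has at least two boundary components. The finite graph dual to the preimage of $\Sigma$ therefore has all valences at least two, and so it contains a cycle. An edge of this cycle is a non-separating sphere or torus.\qed
\end{emf}

\begin{emf}{\em Proof of Theorem~\ref{first}.\/}
Let $M$ be hyperbolic. By~\cite{BD} (see~\ref{manifolds}), it has a finite cover $M_n$ whose group is $(n+1)$-free. The groups of all finite covers of $M_n$ are then $(n+1)$-free as well, and Corollary~\ref{kfree} applies to each of them. If $M$ is spherical, we take $M_n=S^3$ and use Kontsevich's theorem itself.

Suppose that $M$ is neither hyperbolic nor spherical. By geometrization the same is true of every finite cover $M'$ of $M$. By Propositions~\ref{covers} and~\ref{torus}, $M'$ has a finite cover in which Kontsevich's theorem fails in order one. So the theorem does not hold virtually in $M$.\qed
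\end{emf}

\begin{thebibliography}{AMR}

\bibitem[AMR]{AMR} J.~E.~Andersen, J.~Mattes, and N.~Reshetikhin, {\em Quantization of the algebra of chord diagrams}, Math. Proc. Cambridge Philos. Soc. {\bf 124} (1998), 451--467.

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, {\em $3$-manifold groups}, European Mathematical Society, 2015.

\bibitem[BD]{BD} M.~Belolipetsky and C.~D\'oria, {\em Free subgroups of $3$-manifold groups}, Groups Geom. Dyn. {\bf 14} (2020); arXiv:1803.05868.

\bibitem[Ca]{Ca} R.~D.~Canary, {\em Marden's tameness conjecture: history and applications}, in: Geometry, analysis and topology of discrete groups, International Press, 2008.

\bibitem[GMP]{GMP} J.~Gonz\'alez-Meneses and L.~Paris, {\em Vassiliev invariants for braids on surfaces}, Trans. Amer. Math. Soc. {\bf 356} (2004), 219--243.

\bibitem[Go]{Go} V.~Goryunov, {\em Finite order invariants of framed knots in a solid torus and in Arnold's $J^+$-theory of plane curves}, in: Geometry and physics (Aarhus, 1995), Dekker, 1997.

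\bibitem[Ha]{Ha} E.~Hamilton, {\em Abelian subgroup separability of Haken $3$-manifolds and closed hyperbolic $n$-orbifolds}, Proc. London Math. Soc. {\bf 83} (2001), 626--646.

\bibitem[He1]{He1} J.~Hempel, {\em $3$-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[He2]{He2} J.~Hempel, {\em Residual finiteness for $3$-manifolds}, in: Combinatorial group theory and topology, Ann. of Math. Studies 111, Princeton University Press, 1987.

\bibitem[Ka]{Ka} E.~Kalfagianni, {\em Finite type invariants for knots in $3$-manifolds}, Topology {\bf 37} (1998), 673--707.

\bibitem[KW]{KW} I.~Kapovich and R.~Weidmann, {\em Nielsen methods and groups acting on hyperbolic spaces}, Geom. Dedicata {\bf 98} (2003), 95--121.

\bibitem[KL]{KL} P.~Kirk and C.~Livingston, {\em Type $1$ knot invariants in $3$-manifolds}, Pacific J. Math. {\bf 183} (1998), 305--331.

\bibitem[Ko]{Ko} M.~Kontsevich, {\em Vassiliev's knot invariants}, Adv. Soviet Math. {\bf 16}, Part 2 (1993), 137--150.

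\bibitem[LM]{LM} T.~Q.~T.~Le and J.~Murakami, {\em The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. {\bf 102} (1996), 41--64.

\bibitem[Li]{Li} J.~Lieberum, {\em Universal Vassiliev invariants of links in coverings of $3$-manifolds}, J. Knot Theory Ramifications {\bf 13} (2004); arXiv:math/0105019.

\bibitem[T]{T} V.~Tchernov, {\em Vassiliev invariants of Legendrian, transverse, and framed knots in contact $3$-manifolds}, Topology {\bf 42} (2003), 1--33; arXiv:math/0005002. Numbering follows the arXiv version.

\bibitem[V]{V} V.~A.~Vassiliev, {\em On invariants and homology of spaces of knots in arbitrary manifolds}, arXiv:math/9703207.

\end{thebibliography}
\end{document}
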